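\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\s}{\mathsf s}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Extension and growth of resolvent families]{On the extension and exponential boundedness\\ of resolvent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a linear Volterra equation on a UMD space has a completely monotone kernel, or more generally a $2$-regular one, then every local resolvent family extends to an exponentially bounded global one. On Hilbert spaces $1$-regularity suffices. On uniformly convex spaces both extension and exponential boundedness can fail for completely monotone kernels. We also determine the completely monotone kernels $a$ for which either property holds on all Banach spaces: the function $-r\hat a'(r)/\hat a(r)$ must tend to zero at infinity or satisfy a monic polynomial equation whose coefficients have bounded variation on $[1,\infty)$.
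\end{abstract}

\maketitle

\section{Introduction}

Consider the Volterra equation
$$
u(t)=x+\int_0^ta(t-s)Au(s)\,ds,
$$
where $a$ is a scalar kernel and the operator $A$ is closed and densely defined in a complex Banach space $X$. Well-posedness on $[0,\tau]$ or on $\R_+$ amounts to the existence of a \emph{resolvent family} on that interval \cite{DI,Pr}. This is a family of operators $S(t)\in B(X)$ such that

(a) $S$ is strongly continuous and $S(0)=I$;

(b) $S(t)A\subset AS(t)$;

(c) $S(t)x=x+(a*S)(t)Ax$ for $x\in D(A)$.

\noindent We call $S$ \emph{local} in the first case and \emph{global} in the second. The kernels $a(t)=1$ and $a(t)=t$ give $C_0$-semigroups and cosine functions. Their functional equations show that local families extend to global ones, and that global ones grow at most exponentially. For general kernels this is false: Desch and Pr\"uss \cite{DP} found resolvent families which are not exponentially bounded. Exponential growth is therefore an assumption in the Laplace transform theory, starting with the generation theorem \cite[Theorem 1.3]{Pr}.

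Abadias, Lizama and Miana \cite{ALM} asked, in the wider setting of $(a,k)$-regularized families, for a classification of the kernels which allow extension from local to global without loss of regularity. They proved a general extension theorem in which regularity is lost at every step. They removed the loss for certain pairs, notably $a=k=g_\alpha$ with $0<\alpha<1$, where $g_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$. Resolvent families are the case $k=1$. Very recently Abadias and Miana \cite{AM} settled the question of exponential boundedness for $a=g_\alpha$, $0<\alpha\le2$, in the affirmative and on every Banach space. Their proof uses an explicit product formula for Mittag-Leffler functions, related to the binomial identity of Hara and Hino \cite{HH}, and so is tied to power kernels.

The standard kernels of anomalous diffusion are completely monotone, and those of viscoelasticity are Bernstein functions. For such kernels we study three questions.

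$(Q_1)$ Does every local resolvent family extend to a global one?

$(Q_2)$ Is every global resolvent family exponentially bounded?

$(Q_3)$ For which kernels is this so on all Banach spaces?

The answers are governed by the function $m(\la)=-\la\hat a'(\la)/\hat a(\la)$, which is the constant $\alpha$ for $a=g_\alpha$. We first show that $(Q_1)$ and $(Q_2)$ have positive answers on UMD spaces, for instance on $L^p$ with $1<p<\infty$. Here we only need $m$ and $\la m'$ to be bounded on a half-plane, and on Hilbert spaces boundedness of $m$ is enough (Theorem \ref{ext}). As in the theory of distribution semigroups and local integrated semigroups \cite{AEK,Ch}, a truncated Laplace transform of $S$ serves as a parametrix. The new point is that the memory contributes an error controlled by $m$.

Next we show that UMD cannot be replaced by uniform convexity. Both answers are negative on suitable uniformly convex spaces whenever $m(r)$ has no limit as $r\to\infty$ (Theorem \ref{counter}). Finally we answer $(Q_3)$ for all completely monotone kernels, and for all Bernstein kernels except those with $m(r)\to2$ (Theorem \ref{class}). For these kernels, and $k=1$, this gives the classification asked for in \cite{ALM}.

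Section 2 fixes notation and collects the basic facts. The extension theorem is proved in Section 3 and the counterexamples are constructed in Section 4. Section 5 contains the classification and some examples.

\section{Preliminaries}

We write $\C_\sigma=\{\Re\la>\sigma\}$, $\Sigma_\theta=\{\la\ne0:|\arg\la|<\theta\}$ and $L^p_\sigma=L^p(\R_+,e^{-p\sigma t}dt)$, with scalar or $X$-valued functions. The Laplace transform of $f$ is $\hat f(\la)=\int_0^\infty e^{-\la t}f(t)dt$. Integrals of operators are strong integrals. A \emph{kernel} is a nonzero scalar function $a$ which lies in $L^1_\omega$ for some $\omega\ge1$. We put
$$
\ph=1/\hat a,\qquad m(\la)=\la\ph'(\la)/\ph(\la),\qquad H(\la)=\frac{\ph(\la)}{\la}(\ph(\la)-A)^{-1}.
$$

\begin{defn}
A kernel is \emph{$1$-regular} if $m$ is bounded on some $\C_\omega$, and \emph{$2$-regular} if $\la m'(\la)$ is bounded there as well.
\end{defn}

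These are the conditions of \cite[Section 3]{Pr}, imposed only on some right half-plane. If $m$ is bounded on $\C_\omega$, then $\hat a$ has no zeros there.

Let $\cM$ be the algebra of Laplace transforms of measures $\nu$ on $\R_+$ with $\int e^{-\sigma t}d|\nu|<\infty$ for some $\sigma$. Let $\cF$ be the algebra of Laplace transforms of strongly continuous, exponentially bounded functions $\R_+\to B(X)$. The transforms of those functions which vanish at $0$ form an ideal $\cF_0$, and $\cM\cF_0\subset\cF_0$. Transforms which agree on a half-plane are identified.

A bounded operator $A$ has the global resolvent family $\sum_{k\ge0}(1*a^{*k})(t)A^k$. For $A=\mu\in\C$ we denote it by $\s(t,\mu)$. This function is entire in $\mu$ and has Laplace transform $\ph(\la)/(\la(\ph(\la)-\mu))$.

\begin{lem}\label{basic}
(a) There is at most one resolvent family on a given interval.

(b) If $H$ exists on a right half-plane and $H\in\cF$, then $A$ has an exponentially bounded global resolvent family.

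(c) Let $A_n\in B(X_n)$ have resolvent families $S_n$. Let $A=\bigoplus A_n$ act with maximal domain on the $\ell^q$-sum of the $X_n$, $1\le q<\infty$. Then $A$ has a resolvent family on $[0,T]$ if and only if $\sup_n\sup_{t\le T}\|S_n(t)\|<\infty$, and this family is $\bigoplus S_n$.
\end{lem}

\begin{proof}
(a) For two families $S,\tilde S$ and $x\in D(A)$ we have $1*\tilde Sx=S*(\tilde Sx-a*\tilde SAx)=1*Sx$.

(b) $H(\la)$ commutes with the resolvent of $A$, and $H(\la)x=x/\la+\hat a(\la)H(\la)Ax$ for $x\in D(A)$. Apply the uniqueness theorem for Laplace transforms.

(c) Sufficiency follows from the density of finitely supported vectors in $X$ and in $D(A)$. Conversely, if $S$ exists, uniqueness in each coordinate gives $S(t)x=S_n(t)x$ for $x\in X_n$.
\end{proof}

Let $\cK$ be the class of kernels which are completely monotone or are Bernstein functions. If $a\in\cK$, then $\hat a$ or $\la\hat a$ is a Stieltjes function. By \cite[Theorems 6.10 and 7.3]{SSV}, $\ph$ extends to $\Sigma_\pi$ and
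\begin{equation}\label{rep}
\log\ph(\la)=c+\int_0^\infty\Big(\frac t{1+t^2}-\frac1{\la+t}\Big)\eta(t)\,dt,\qquad
m(\la)=\int_0^\infty\frac{\la\,\eta(t)}{(\la+t)^2}\,dt.
\end{equation}
Here $c\in\R$, with $0\le\eta\le1$ in the completely monotone case and $1\le\eta\le2$ in the Bernstein case. Conversely, if $0\le\eta\le1$ and $\ph(\infty)=\infty$, then $1/\ph$ is the transform of a completely monotone kernel.

\begin{lem}\label{K}
Let $a\in\cK$ and $0<\theta<\pi$.

(a) For $r>0$ we have $0\le m(r)\le2$, and $m(r)\le1$ if $a$ is completely monotone. Moreover $\ph(r)$ increases to $\infty$, and $\ph(cr)\le c^2\ph(r)$ for $c\ge1$.

(b) $|m(\la)|\le m(|\la|)/\cos^2(\theta/2)$ for $|\arg\la|\le\theta$, and likewise for $2-m$. Hence $m$ and $\la m'$ are bounded on $\Sigma_\theta$, and $a$ is $2$-regular.

(c) If $m$ has a limit at infinity along one ray in $\Sigma_\pi$, then it has this limit uniformly in $\Sigma_\theta$.
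\end{lem}

\begin{proof}
For (a) and (b) use \eqref{rep}, $\hat a(\infty)=0$, $\int_0^\infty\la(\la+t)^{-2}dt=1$, the inequality $|\la+t|\ge(|\la|+t)\cos(\theta/2)$, and Cauchy's estimates. For (c) apply Vitali's theorem to the dilates $m(N\,\cdot)$.
\end{proof}

\section{Extension of local resolvent families}

The following theorem gives the positive answers to $(Q_1)$ and $(Q_2)$.

\begin{thm}\label{ext}
Suppose that one of the following conditions holds.

(a) $X$ is a Hilbert space and $a$ is $1$-regular.

(b) $X$ is a UMD space and $a$ is $2$-regular.

(c) $X$ is arbitrary and $m\in\cM$.

\noindent Then every local resolvent family on $X$ extends to an exponentially bounded global one. In particular, every global resolvent family is exponentially bounded.
\end{thm}

We need two lemmas. In both, $a\in L^1_\omega$, $|m|\le K$ on $\C_\omega$, $\sigma>2\omega$ and $\ell=3K+2$. For $y\in\R$ put
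$$
q_y(\la)=\la\Big(\frac{\ph(\la-iy)}{\ph(\la)}-1\Big).
$$
An operator $G$ on $L^2_\sigma(X)$ \emph{has symbol} $g$ if $\widehat{Gf}=g\hat f$ on $\C_\sigma$ for all $f$.

\begin{lem}\label{q}
(a) On $\C_\sigma$ the function $\ph$ is polynomially bounded, and $|q_y|\le K(1+|y|)^\ell$.

(b) If $m$ is the symbol of an operator $G$ with $\|G\|\le K$, then $q_y$ is the symbol of an operator $Q_y$ with $\|Q_y\|\le K(1+|y|)^\ell$, and $Q_y$ is strongly continuous in $y$.

(c) If $\la m'$ is bounded on $\C_\omega$, then $|q_y(\la)+iy\,m(\la)|\le C(1+|y|)^{\ell+2}/|\la|$ on $\C_\sigma$.
\end{lem}

\begin{proof}
By the Paley--Wiener theorem, $m(\la)/\la=\hat k(\la)$ with $\int_0^\infty e^{-xt}|k|^2dt\le K^2/x$ for $x>2\omega$. Hence $\|k\|_{L^1_x}\le K/x$. Integrating $\ph'/\ph=\hat k$ along a vertical segment gives
$$
\ph(\la-iy)/\ph(\la)=\exp\hat h_y(\la),\qquad h_y(t)=k(t)(1-e^{iyt})/t .
$$
Since $|1-e^{iyt}|/t\le3\int_0^{|y|}e^{-xt}dx$, we get $\|h_y\|_{L^1_\sigma}\le3K\log(1+|y|)$. So $\exp\hat h_y$ is the transform of a measure $\nu_y$ with $\int e^{-\sigma t}d|\nu_y|\le(1+|y|)^{3K}$. As $|\ph(x)|\le|\ph(\sigma)|(x/\sigma)^K$ for $x\ge\sigma$, the function $\ph$ is polynomially bounded. Differentiation in $y$ shows that
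\begin{equation}\label{qint}
q_y(\la)=-i\int_0^y m(\la-iv)\Big(1+\frac{iv}{\la-iv}\Big)\exp\hat h_v(\la)\,dv .
\end{equation}
This proves (a).

The three factors in \eqref{qint} are the symbols of $e^{iv\cdot}Ge^{-iv\cdot}$ and of two convolution operators. These are strongly continuous in $v$, with norms at most $K$, $1+|v|$ and $(1+|v|)^{3K}$. This proves (b).

For (c) note that $|\la|\le(1+|v|)|\la-iv|$ and $\exp\hat h_v=1+q_v/\la$. So the integrand differs from $m(\la)$ by at most $C(1+|v|)^{\ell+1}/|\la|$.
\end{proof}

Let $S$ be a resolvent family on $[0,\tau]$, and put $V=(S-I)1_{[0,\tau]}$. For $\chi\in C_c^\infty(-\tau,\tau)$ write $\chi(t)=\int_\R\psi(y)e^{iyt}dy$, and define
$$
T_\chi=\widehat{\chi S},\qquad
E_\chi(\la)=\widehat{\chi'}(\la)I-\int_\R\psi(y)q_y(\la)\hat V(\la-iy)\,dy .
$$
Then $\|E_\chi(\la)\|\le C_\chi/\Re\la$, where
$$
C_\chi=\|\chi'\|_\infty+K\sup_t\|V(t)\|\int_\R|\psi(y)|(1+|y|)^\ell dy .
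$$

\begin{lem}\label{par}
For $x\in D(A)$ and $\la\in\C_\sigma$,
\begin{equation}\label{comm}
(\ph(\la)-A)T_\chi(\la)x=T_\chi(\la)(\ph(\la)-A)x=\frac{\ph(\la)}\la\big(\chi(0)+E_\chi(\la)\big)x .
\end{equation}
If $\chi(0)=1$ and $\sigma\ge2C_\chi$, then $H$ exists on $\C_\sigma$, and
\begin{equation}\label{H}
H=(I+E_\chi)^{-1}T_\chi,\qquad\|H(\la)\|\le C/\Re\la .
\end{equation}
\end{lem}

\begin{proof}
Put $W=1_{[0,\tau]}SAx$ and $W_1=a*W-Vx$. Then $W_1\in L^1_\omega$ vanishes on $[0,\tau]$, so $\|\hat W_1(\la)\|\le Ce^{-\tau\Re\la}$. The function $\psi$ is entire, and there is $\tau'<\tau$ with
$$
|\psi(y+iv)|\le C_ne^{\tau'v}(1+|y+iv|)^{-n}\qquad(v\ge0,\ n\in\mathbb N).
$$
Moving the line of integration to $\Im y=v$ and letting $v\to\infty$, we obtain $\int\psi(y)(\ph\hat W_1)(\la-iy)dy=0$. Since $\hat W=\ph\hat Vx+\ph\hat W_1$, it follows that
\begin{align*}
T_\chi(\la)Ax&=\int\psi(y)\hat W(\la-iy)\,dy=\int\psi(y)\ph(\la-iy)\hat V(\la-iy)x\,dy\\
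&=\ph(\la)\widehat{\chi V}(\la)x+\frac{\ph(\la)}\la\int\psi(y)q_y(\la)\hat V(\la-iy)x\,dy .
\end{align*}
Now $\widehat{\chi V}=T_\chi-(\chi(0)+\widehat{\chi'})/\la$, and $T_\chi$ commutes with $A$. This gives \eqref{comm}.

Under the additional assumptions $\|E_\chi\|\le1/2$, so \eqref{comm} shows that $\ph(\la)-A$ is injective. As $A$ is closed, the equality of the outer terms in \eqref{comm} extends to all $x\in X$. Thus $\ph(\la)-A$ is surjective, and \eqref{H} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
After increasing $\omega$ and $K$, the hypothesis of Lemma \ref{q}(b) holds for every $\sigma>2\omega$. In case (a) this is the Paley--Wiener theorem, and in case (c) it is Young's inequality. In case (b) we use Mikhlin's theorem \cite[Theorem 5.3.18]{HNVW}: if $X$ is UMD, a scalar function $g$ is a Fourier multiplier on $L^2(\R;X)$ of norm at most $C_X\sup(|g(\xi)|+|\xi g'(\xi)|)$. We apply it to $g(\xi)=m(\sigma+i\xi)$. The scalar Paley--Wiener theorem and the density of $L^2(\R_+)\otimes X$ show that this multiplier preserves $L^2(\R_+;X)$ and yields an operator with symbol $m$.

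Fix $\chi$ with $\chi(0)=1$, and then $\sigma>2\max\{\omega,C_\chi\}$. The operator
$$
\mathcal Ef=\chi'*f-\int_\R\psi(y)\,(e^{iy\cdot}V)*(Q_yf)\,dy
$$
on $L^2_\sigma(X)$ has symbol $E_\chi$, and $\|\mathcal E\|\le C_\chi/\sigma\le1/2$ by Young's inequality. For $g\in L^2_\sigma(X)$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|((e^{iy\cdot}V)*g)(t)\|\le e^{\sigma t}\sup\|V\|\,\|g\|_{L^2_\sigma}.
\end{equation}
Approximating $g$ by functions in $C_c((0,\infty);X)$, we see that this convolution is continuous and vanishes at $0$. Hence $\mathcal Ef$ is continuous, and $\|\mathcal Ef(t)\|\le C_\chi e^{\sigma t}\|f\|_{L^2_\sigma}$.

For $x\in X$ let $u_x=(I+\mathcal E)^{-1}(\chi Sx)$. Then $u_x=\chi Sx-\mathcal Eu_x$ is continuous and $\|u_x(t)\|\le Ce^{\sigma t}\|x\|$. By \eqref{H}, $\hat u_x=Hx$. So $H\in\cF$, and Lemma \ref{basic}(a),(b) finishes the proof.
\end{proof}

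\begin{cor}\label{umd}
If $a\in\cK$ and $X$ is a UMD space, then $(Q_1)$ and $(Q_2)$ have positive answers.
\end{cor}

\begin{rem}
For $a=g_\alpha$ the function $m$ is constant. So case (c) contains the exponential boundedness proved in \cite{AM}, though not the optimal growth rates found there.
\end{rem}

\section{Resolvent families on uniformly convex spaces}

Fix $2<q<\infty$. We call $X$ a \emph{Clarkson space} if, like $L^q$, it satisfies
$$
\|x+y\|^q+\|x-y\|^q\le2^{q-1}(\|x\|^q+\|y\|^q),\qquad x,y\in X.
$$
Such spaces are uniformly convex. The inequality passes to subspaces, to $\ell^q$-sums and to $L^q(X)$.

\begin{thm}\label{counter}
Let $a\in\cK$, and suppose that $m(r)$ has no limit as $r\to\infty$.

(a) Some operator on a separable Clarkson space has a resolvent family on $[0,1]$ and on no longer interval.

(b) For every real sequence $(L_n)$, some operator on a separable Clarkson space has a global resolvent family with $\|S(n+1)\|\ge L_n$ for all $n\ge1$.
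\end{thm}

The hypothesis holds whenever $\hat a$ is not regularly varying at infinity, since $m(r)\to\alpha$ implies $\ph(cr)/\ph(r)\to c^\alpha$.

We first separate the oscillating part of the scalar resolvent by writing
\begin{equation}\label{split}
\s(t,\ph(\beta))=\frac{e^{\beta t}}{m(\beta)}+\rho(t,\beta).
\end{equation}

\begin{lem}\label{scalar}
Let $a\in\cK$ and $0<\eps<1$. There are $\delta\in(0,1/2)$ and $C$ with the following property. If $N>0$, $\eps\le m(N)\le2-\eps$ and $|\log(\beta/iN)|\le\delta$, then $|m(\beta)|\ge1/C$ and
$$
|\rho(t,\beta)|\le C\min\{1,\ph(1/t)/\ph(N)\},\qquad t>0.
$$
\end{lem}

\begin{proof}
Put $L(w)=\log\ph(e^w)$, so that $L'(w)=m(e^w)$. Let $K$ bound $|L'|$ and $|L''|$ on $|\Im w|\le3\pi/4$. Put $w_0=\log(iN)$ and $w_1=\log\beta$. By \eqref{rep}, $\Re L'\ge0$ and $|\Im L|\le\pi$ on $|\Im w|\le\pi/2$. Also $\Im L(w_0)\ge0$ and
$$
\pi-\Im L(w_0)=\int_0^\infty\frac{2-\eta(Nx)}{1+x^2}\,dx\ge2-m(N)\ge\eps .
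$$
In the integral $m(N)=\int_0^\infty\eta(Nx)(1+x)^{-2}dx$, the range $\eps/8\le x\le8/\eps$ contributes at least $\eps/2$. Therefore
$$
\Re L'(w_0)=\int_0^\infty\frac{2x\,\eta(Nx)}{(1+x^2)^2}\,dx\ge2c,\qquad c=c(\eps)>0 .
$$
Choose $0<d<\pi/4$ with $Kd\le\min\{c,1\}$. Then $\Re L'\ge c$ on the disc $D=\{|w-w_0|\le d\}$. Put $d_0=\min\{cd/2,\eps\}$ and $\delta=\min\{d/4,d_0/(6K)\}$, and let $\langle u\rangle=\operatorname{dist}(u,2\pi i\mathbb Z)$. We claim that
\begin{equation}\label{sep}
\langle L(w)-L(w_1)\rangle\ge\min\{c|w-w_1|,d_0/2\},\qquad|\Im w|\le\pi/2+2\delta .
\end{equation}
For $w\in D$ this follows from $c|w-w_1|\le|L(w)-L(w_1)|\le2$. For $w\notin D$ choose $w'$ with $|\Im w'|\le\pi/2$ and $|w-w'|\le2\delta$. Then $|w'-w_0|\ge d/2$, and integration of $L'$ along the segment gives $|L(w')-L(w_0)|\ge cd/2$. The imaginary part of $L(w')-L(w_0)$ lies in $[-2\pi+\eps,\pi]$. Hence $\langle L(w')-L(w_0)\rangle\ge d_0$, and \eqref{sep} follows because $3K\delta\le d_0/2$.

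By \eqref{sep}, $\ph-\ph(\beta)$ has just one zero in $|\arg\la|\le\pi/2+2\delta$, namely the simple zero $\beta$. At the points of this sector with $|\log(\la/\beta)|\ge\delta$ it also gives
$$
\Big|\frac{\ph(\la)}{\ph(\la)-\ph(\beta)}\Big|\le C\min\Big\{1,\Big|\frac{\ph(\la)}{\ph(\beta)}\Big|\Big\}\le C'\min\Big\{1,\frac{\ph(|\la|)}{\ph(N)}\Big\}.
$$
Let $I_r$ be the integral of $(2\pi i)^{-1}e^{\la t}\ph(\la)/(\la(\ph(\la)-\ph(\beta)))$ over the boundary of $\Sigma_{\pi/2+2\delta}\cap\{|\la|>r\}$, oriented upwards. Laplace inversion gives $I_r=\s(t,\ph(\beta))$ for $r\ge eN$. The residue at $\beta$ is $e^{\beta t}/m(\beta)$, so $I_r=\rho(t,\beta)$ for $r\le N/e$.

If $Nt\ge e$, take $r=1/t$ and use $\ph(|\la|)\le(t|\la|)^2\ph(1/t)$ on the contour. This gives the estimate. If $Nt<e$, take $r=e^2/t$ to see that $\s(t,\ph(\beta))$ is bounded. In this case $e^{\beta t}/m(\beta)$ is bounded too, and $\ph(1/t)\ge e^{-2}\ph(N)$.
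\end{proof}

The next lemma supplies the spaces. The use of interpolation to obtain uniformly convex spaces with badly behaved martingales goes back to Pisier \cite{Pi}; see also \cite{Bo,Ga}. The later passage from several variables to widely separated frequencies follows an idea of Bourgain \cite{Bo}.

For $1\le j\le J$ let $\Lambda_j=\{-1,0,1\}^{j-1}\times\{1\}\times\{0\}^{J-j}$. Let $\mathcal P_J$ be the span of the characters $e_k(\theta)=e^{ik\cdot\theta}$ on $\mathbb T^J$ with $k\in\bigcup_j\Lambda_j$. Integration over $\theta_{j+1},\dots,\theta_J$ is the projection $\Pi_j$ of $\mathcal P_J$ onto the frequencies in $\Lambda_1\cup\dots\cup\Lambda_j$, and $\Pi_0=0$.

\begin{lem}\label{space}
Let $\Gamma$ be an infinite subset of $\{\gamma\in\C:|\gamma|\le b\}$, let $\kappa=b+1$, and let $s_0,L>0$. There are $J$, points $\gamma_1,\dots,\gamma_J\in\Gamma$, and a Clarkson norm on $\mathcal P_J$ with the following properties.

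(a) Translations are isometries and the $\Pi_j$ are contractions.

(b) The operators $Z(s)e_k=e^{-s\gamma_j}e_k$, $k\in\Lambda_j$, satisfy $\|Z(s)\|\le e^{\kappa s}$ for $s\ge0$, while $\|Z(-s_0)\|\ge L$.
\end{lem}

\begin{proof}
Put $\pi_j=\prod_{l<j}\cos^2(\theta_l/2)$, $d_j=e^{i\theta_j}\pi_j$ and $F=\sum_{j\le J}d_j$. The Fourier coefficients $F_k$ are positive on each $\Lambda_j$ and have sum $1$ there. Define a Hilbert norm by $\|f\|_H^2=\sum|f_k|^2/F_k$; then the $d_j$ are orthonormal. Let
$$
Y=[(\mathcal P_J,\|\cdot\|_\infty),(\mathcal P_J,\|\cdot\|_H)]_{2/q}
$$
be the complex interpolation space. It has property (a). The map $(x,y)\mapsto(x+y,x-y)$ has norm $2$ on an $\ell^\infty$-sum and norm $\sqrt2$ on a Hilbert sum. By \cite[Theorems 4.1.2 and 5.1.2]{BL} its norm on $Y\oplus_qY$ is at most $2^{1-1/q}$, so $Y$ is a Clarkson space.

Evaluation at $0$ has norm at most $1$ and $\sqrt J$ on the two endpoint spaces, and $F(0)=J$. Hence
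\begin{equation}\label{big}
\|F\|_Y\ge J^{1-1/q}.
\end{equation}
Now let $(v_j)$ be $n$-periodic with mean zero and $|v_j|\le1$. As $\pi_j$ decreases in $j$, summation by parts gives $|\sum v_j\pi_j|\le n$. As $\sum\pi_j\sin^2(\theta_j/2)\le1$, we also have $\sum|e^{i\theta_j}-1|\pi_j\le2\sqrt J$. Together with $\|\sum v_jd_j\|_H\le\sqrt J$ this yields
\begin{equation}\label{small}
\Big\|\sum v_jd_j\Big\|_Y\le(n+2)\sqrt J .
\end{equation}

The functions $e^{-\gamma s}$, $\gamma\in\Gamma$, span a dense subspace of $L^q((-s_0,\infty),e^{-q\kappa s}ds)$. Indeed, the Laplace transform of an annihilator is holomorphic in $\Re\gamma>-\kappa$, and its zeros accumulate there. Approximating the indicator of $(-s_0,0)$, we find $p(s)=n^{-1}\sum_{j=1}^nc_je^{-\gamma_js}$ with $\gamma_j\in\Gamma$ and
\begin{equation}\label{p}
e^{-q\kappa s_0}\int_{-s_0}^\infty e^{-q\kappa s}|p(s)|^qds>L^q\int_0^\infty e^{-q\kappa s}|p(s)|^qds .
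\end{equation}
Extend $c_j$ and $\gamma_j$ periodically in $j$, and give $\mathcal P_J$ the norm
$$
\|f\|^q=\int_0^\infty e^{-q\kappa s}\|Z(s)f\|_Y^q\,ds .
$$
This is a Clarkson norm with property (a), and $\|Z(s)\|\le e^{\kappa s}$ for $s\ge0$.

Take $f=\sum_{j\le J}c_jd_j$. Then $Z(s)f-p(s)F=\sum(c_je^{-s\gamma_j}-p(s))d_j$ has periodic coefficients of mean zero. By \eqref{big} and \eqref{small},
$$
\Big|\frac{\|Z(s)f\|_Y}{\|F\|_Y}-|p(s)|\Big|\le Ce^{b|s|}J^{1/q-1/2},\qquad s\in\R,
$$
with $C$ independent of $J$. Since $q>2$, \eqref{p} gives $\|Z(-s_0)f\|>L\|f\|$ for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We shall find $M$ such that, for all $T>\tau>0$ and $L>0$, some operator on a finite-dimensional Clarkson space has a resolvent family with
\begin{equation}\label{goal}
\|S(t)\|\le M\quad(0\le t\le\tau),\qquad\|S(T)\|\ge L-M .
\end{equation}
The theorem then follows from Lemma \ref{basic}(c). For (a) take $(\tau,T,L)=(1,1+1/n,n)$ in the $n$th summand, and for (b) take $(n,n+1,|L_n|+M)$.

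By Lemma \ref{K}(c), the bounded path $m(iN)$ has no limit as $N\to\infty$. Its cluster set is connected, hence uncountable. So for some $\eps\in(0,1)$ infinitely many cluster points have distance greater than $2\eps$ from $\{0,2\}$. Their principal logarithms form a bounded infinite set $\Gamma$. By Lemma \ref{K}(b), for each $\gamma\in\Gamma$ there is a sequence $N\to\infty$ along which
\begin{equation}\label{seq}
m(iN)\to e^\gamma,\qquad\eps\le m(N)\le2-\eps .
\end{equation}
Apply Lemma \ref{space} with $s_0=T/\tau-1$. For a vector $\mathbf N=(N_1,\dots,N_J)$ to be chosen, define
$$
Ae_k=\ph(\beta_k)e_k,\qquad\beta_k=i\,k\cdot\mathbf N+\gamma_j/\tau,\qquad k\in\Lambda_j .
$$
Then $S(t)e_k=\s(t,\ph(\beta_k))e_k$.

Fix $\eps'>0$ and put $t_0=\tau$. We choose $N_1,t_1,N_2,t_2,\dots$ in turn. Given the earlier choices, let $N_j\to\infty$ along a sequence \eqref{seq} for $\gamma_j$. For $k\in\Lambda_j$ the difference $\beta_k-iN_j$ is constant, so $m(\beta_k)\to e^{\gamma_j}$. By Lemma \ref{scalar} and Cauchy's estimate in $\beta$, for large $N_j$ and all $k\in\Lambda_j$ we have
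\begin{align*}
|e^{\beta_kt}/m(\beta_k)-e^{it\,k\cdot\mathbf N}e^{-(1-t/\tau)\gamma_j}|&\le\eps'&&(0\le t\le T),\\
|\rho(t,\beta_k)-\rho(t,iN_j)|&\le\eps'&&(t\ge0),\\
|\rho(t,iN_j)|&\le\eps'&&(t\ge t_{j-1}).
\end{align*}
Fix such an $N_j$ with, in addition, $|1/m(iN_j)-e^{-\gamma_j}|<\eps'$. Since $\rho(0,iN_j)=1-1/m(iN_j)$, there is $t_j\in(0,t_{j-1})$ with $|\rho(t,iN_j)-(1-e^{-\gamma_j})|\le\eps'$ on $[0,t_j]$.

Let $U(t)$ be translation by $t\mathbf N$. Put $B(t)=0$ for $t\ge\tau$, $B(t)=I-Z(1)$ for $t<t_J$, and
$$
B(t)=(I-Z(1))\Pi_{j-1}+\rho(t,iN_j)(\Pi_j-\Pi_{j-1}),\qquad t_j\le t<t_{j-1}.
$$
Then $\|B(t)\|\le1+e^\kappa+2C$, with $C$ from Lemma \ref{scalar}. By \eqref{split} and our choices, for $t\le T$ the operator
$$
S(t)-U(t)Z(1-t/\tau)-B(t)
$$
is diagonal with entries of modulus at most $3\eps'$. The space was fixed before $\eps'$, so this operator has norm at most $1$ if $\eps'$ is small. Lemma \ref{space} now gives \eqref{goal} with $M=2+2e^\kappa+2C$.
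\end{proof}

\section{Kernels with the extension property on all Banach spaces}

We now answer $(Q_3)$.

\begin{thm}\label{class}
Let $a$ be a completely monotone kernel, or a Bernstein kernel for which $m(r)$ does not tend to $2$ as $r\to\infty$. The following assertions are equivalent.

(a) On every Banach space, every local resolvent family extends to a global one.

(b) On every Banach space, every global resolvent family is exponentially bounded.

(c) Either $m(r)\to0$ as $r\to\infty$, or there are $n\ge1$ and functions $c_1,\dots,c_n$ of finite total variation on $[1,\infty)$ such that
\begin{equation}\label{poly}
m(r)^n+c_1(r)m(r)^{n-1}+\dots+c_n(r)=0,\qquad r\ge1 .
\end{equation}
\end{thm}

Both directions use the following lemma.

\begin{lem}\label{int}
Let $a\in\cK$ and $\theta\in\{0,\pi/2\}$. Let $P(u,z)$ be a monic polynomial in $z$ whose coefficients have finite variation on $u_1\le u<\infty$. If $P(u,m(e^{u+i\theta}))$ belongs to $L^2(u_1,\infty)$, then $m$ satisfies on $\C_0$ a monic polynomial equation whose coefficients lie in $\cM$ and have finite variation on $[1,\infty)$.
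\end{lem}

\begin{proof}
Let $\mathcal V$ be the algebra of bounded holomorphic functions $g$ on $\Sigma_{5\pi/8}$ for which $\int_0^\infty|g'(re^{iv})|dr$ is bounded in $|v|<5\pi/8$. For such $g$, the mean value inequality on discs of radius $|\la|/4$ gives
$$
\sup_{x>0}\int_\R|g'(x+iy)|\,dy\le C\int_{-5\pi/8}^{5\pi/8}\int_0^\infty|g'(re^{iv})|\,dr\,dv<\infty .
$$
So $g'\in H^1(\C_0)$. By Hardy's inequality \cite[Chapter 11]{Du}, $g'=\hat f$ with $f(t)/t\in L^1(\R_+)$. Integrating, we get $\mathcal V\subset\cM$.

Extend each coefficient $c$ of $P$ to $\R$ by a constant, and put $\tilde c(w)=\pi^{-1/2}\int e^{-(w-x)^2}c(x)dx$. Then $\tilde c-c\in L^1(\R)\cap L^\infty(\R)$, and $\la\mapsto\tilde c(\log\la-i\theta)$ belongs to $\mathcal V$. Let $\tilde P(\la,z)$ be the monic polynomial with these coefficients, and put
$$
\Psi(\la)=\frac\la{1+\la}\tilde P(\la,m(\la)).
$$
The function $\Psi(e^w)$ is bounded and holomorphic on $|\Im w|\le7\pi/8$, and square integrable on $\Im w=\theta$. By the three lines theorem for $L^p$-norms, it is bounded in $L^{22}$ on the lines in $|\Im w|\le3\pi/4$. Indeed, each of them lies at most $10/11$ of the way from $\Im w=\theta$ to an edge of the strip. Cauchy's formula now gives $\Psi^{22}\in\mathcal V$. The required equation is $\tilde P(\la,m)^{22}-(1+1/\la)^{22}\Psi^{22}=0$.
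\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Step 1: (c) implies (a) and (b).} Let $S$ be a resolvent family on $[0,\tau]$. By Lemma \ref{basic} it suffices to show that $H\in\cF$.

Suppose first that $m(r)\to0$. Then $\ph(\la)/\ph(|\la|)\to1$ as $\la\to\infty$ in $\Sigma_{3\pi/4}$. By \eqref{H}, $\|(\ph(r)-A)^{-1}\|\le C/\ph(r)$ for large $r$. A Neumann series shows that $H$ exists, with $\|H(\la)\|\le C/|\la|$, on $\sigma+\Sigma_{3\pi/4}$ for large $\sigma$. By \cite[Theorem 2.6.1]{ABHN}, $H$ is the transform of an exponentially bounded function $\tilde S$ which is analytic on $(0,\infty)$. Taking transforms shows that $\tilde Sx=x+a*\tilde SAx$ on $D(A)$. This gives strong continuity at $0$, so $H\in\cF$.

Now assume \eqref{poly}. The cluster set of $m(r)$ is connected and consists of roots of the limit polynomial. So $m(r)$ has a limit, which we may assume positive. By Lemma \ref{K}(c), $z=1/m$ is bounded on a right half-plane. By Lemma \ref{int}, $m$ satisfies a monic equation over $\cM$. Dividing it by a power of $m$, we obtain a finite sum
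\begin{equation}\label{mz}
m=\sum_{j\ge0}b_jz^j,\qquad b_j\in\cM .
\end{equation}

Let $\chi\in C_c^\infty(-\tau,\tau)$ be constant near $0$, and put $G_\chi=E_\chi-mT_{\chi'}$. Since $\int iy\,\psi(y)\hat V(\la-iy)dy=T_{\chi'}-\widehat{\chi'}$, we have
$$
G_\chi(\la)=(1-m(\la))\widehat{\chi'}(\la)-\int\psi(y)\big(q_y(\la)+iy\,m(\la)\big)\hat V(\la-iy)\,dy .
$$
We claim that $z^jG_\chi\in\cF_0$ for all $j\ge0$. For the first term this holds because $\widehat{\chi'}=O(|\la|^{-2})$. By Lemma \ref{q}(c), $z^j(q_y+iym)$ is the transform of a scalar function in $L^2_\sigma$, which is continuous in $y$ with polynomially bounded norm. So \eqref{CS} proves the claim for the second term.

Fix $\chi$ equal to $1$ near $0$, and let $\vartheta\in C_c^\infty(0,\tau)$. Computing $T_\vartheta(\ph-A)T_\chi$ in two ways from \eqref{comm} gives $T_\vartheta(I+E_\chi)=E_\vartheta T_\chi$. Equivalently,
$$
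zT_\vartheta=T_{\vartheta'}T_\chi-T_\vartheta T_{\chi'}+z(G_\vartheta T_\chi-T_\vartheta G_\chi).
$$
By induction on $j$, we get $z^jT_\vartheta\in\cF_0$ for all $j\ge0$ and all such $\vartheta$. This applies to the restriction of $\chi'$ to $\R_+$. So \eqref{mz} yields $mT_{\chi'}\in\cF_0$, and hence $E_\chi\in\cF_0$. If $E_\chi$ is the transform of a function bounded by $Ce^{\sigma t}$, then its $k$th convolution power is bounded by $C^ke^{\sigma t}t^{k-1}/(k-1)!$. Thus $H=\sum_k(-E_\chi)^kT_\chi\in\cF$.

\emph{Step 2: a family of test operators.} Assume (a) or (b). By Theorem \ref{counter}, $m(r)$ has a limit $\alpha$, and we may suppose $0<\alpha<2$. Fix $\eps>0$ with $2\eps<\alpha<2-2\eps$, and take $\delta$ from Lemma \ref{scalar}. For $\tau\ge1$ put
$$
\gamma(\xi)=\log m(i\xi),\qquad\beta(\xi)=i\xi+\gamma(\xi)/\tau,\qquad v(\xi)=m(i\xi)/m(\beta(\xi))
$$
on $\Omega=\Sigma_{\delta/2}\cap\{|\xi|>R/4\}$. We take $R$ so large that $|m(\la)-\alpha|<\eps$ for $\la\in\Sigma_{3\pi/4}$ with $|\la|\ge R/4$, and that $|\log(\beta(\xi)/i\xi)|\le\delta/2$ on $\Omega$. Then Lemma \ref{scalar} applies with $N=|\xi|$. Also $v^{\pm1}-1=O(1/|\xi|)$, and $|\gamma|\le b$ for some $b$. Let $\kappa=b+1$. Neither $R$ nor any constant in this step depends on $t$ or $\tau$.

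By \eqref{split},
\begin{equation}\label{dec}
\s(t,\ph(\beta))=e^{it\xi}e^{-(1-t/\tau)\gamma}v+(1-e^{-\gamma}v)e^{-t\xi}+g_t(\xi),
\end{equation}
where $g_t=\rho(t,\beta)-(1-1/m(\beta))e^{-t\xi}$. We claim that on $\Omega$
\begin{equation}\label{g}
|g_t(\xi)|\le C\min\{|t\xi|^\eps,|t\xi|^{-\eps}\}+C|\xi|^{-\eps}.
\end{equation}
Note that $\ph(r)r^{-\eps}$ increases for $r\ge R/4$. For $|t\xi|\ge1$, \eqref{g} therefore follows from Lemma \ref{scalar}. For $|t\xi|\le1$ the same lemma bounds $\s(\cdot,\ph(\beta))$ on $[0,t]$. The resolvent equation then gives
$$
|\s(t,\ph(\beta))-1|\le C|\ph(\beta)|\int_0^ta\le C\ph(|\xi|)/\ph(1/t)\le C|t\xi|^\eps .
$$
Since $e^{\beta t}$ and $e^{-t\xi}$ are $1+O(|t\xi|)$, \eqref{g} follows.

Let $\mathcal W$ be the space of restrictions to $(R,\infty)$ of Fourier transforms of finite measures on $\R$, with the quotient norm. A smooth dyadic partition of unity and Cauchy's estimates give, for $g$ holomorphic on $\Omega$,
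$$
\|g\|_{\mathcal W}\le C\sum_j\sup\{|g(\xi)|:\xi\in\Omega,\ 2^j\le|\xi|<2^{j+1}\}.
$$
So $g_t$, $v$ and $1/v$ are bounded in $\mathcal W$. So is $e^{-t\xi}$, which comes from a Poisson kernel.

On $C_c^\infty(R,\infty)$ consider the norm
$$
\|f\|=\sup_{s\ge0,\ x\in\R}e^{-\kappa s}\Big|\int e^{ix\xi}e^{-s\gamma(\xi)}f(\xi)\frac{d\xi}\xi\Big| ,
$$
and let $X_n$ be the completion of $C_c^\infty(R,R+n)$. On $X_n$, multiplication by a smooth $g\in\mathcal W$ has norm at most $\|g\|_{\mathcal W}$, and multiplication by $e^{-s\gamma}$ has norm at most $e^{\kappa s}$ for $s\ge0$. In particular any smooth $g$ acts with norm at most $C_n\|g\|_{C^2[R,R+n]}$. So multiplication by $\ph(\beta)$ is a bounded operator, and its resolvent family $S_{n,\tau}(t)$ is multiplication by \eqref{dec}. Let $L_n$ be the norm of multiplication by $e^\gamma$ on $X_n$. We obtain $M$, independent of $n$ and $\tau$, such that
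$$
\|S_{n,\tau}(t)\|\le M\quad(t\le\tau),\qquad\|S_{n,\tau}(2\tau)\|\ge L_n/M-M .
$$

Suppose that $(L_n)$ is unbounded. By Lemma \ref{basic}(c), $\bigoplus_nS_{n,1}$ is a resolvent family on $[0,1]$ which does not extend to $[0,2]$. If $n(k)$ grows fast enough, $S=\bigoplus_kS_{n(k),k}$ is a global resolvent family with $\|S(2k)\|\ge e^{k^2}$. So both (a) and (b) fail. Hence $(L_n)$ is bounded, and
\begin{equation}\label{dual}
\Big|\int e^{\gamma(\xi)}f(\xi)\frac{d\xi}\xi\Big|\le C\|f\|,\qquad f\in C_c^\infty(R,\infty).
\end{equation}

\emph{Step 3: \eqref{dual} implies \eqref{poly}.} We pass to the variable $u=\log\xi>u_0=\log R$, and regard $f$ and $\gamma$ as functions of $u$. For $h\in C_c^\infty(\R)$ and $x\in\R$,
$$
\Big|\int e^{ixe^u}h(u)\,du\Big|\le\sup_y\Big|\int_{-\infty}^yh\Big|+3\|h\|_\infty+\|h'\|_\infty .
$$
To see this for $x\neq0$, split the integral at $y=-\log|x|$. Use $|e^{ixe^u}-1|\le e^{u-y}$ to the left of $y$, and integrate by parts to the right. Take $h=e^{-s\gamma}f$. As $\gamma'$ is bounded, \eqref{dual} yields
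$$
\Big|\int e^\gamma f\,du\Big|\le C\|f\|_{C^1}+C\|\Phi f\|_\infty,\qquad\Phi f(s,y)=\int_{u_0}^ye^{-s(\kappa+\gamma)}f\,du .
$$
Here $\Phi f\in C_0([0,\infty)\times[u_0,\infty])$. By the Hahn--Banach and Riesz theorems, there is a finite complex measure $\nu$ on this product such that $|\int e^\gamma f\,du-\int\Phi f\,d\nu|\le C\|f\|_{C^1}$. Define
$$
\Theta(u,\zeta)=e^\zeta-\int\frac{e^{-s(\kappa+\zeta)}}{1+e^{u-y}}\,d\nu(s,y),\qquad\Re\zeta>-\kappa,
$$
and put $h_0(u)=\Theta(u,\gamma(u))$. As $\int|1_{u\le y}-(1+e^{u-y})^{-1}|\,du\le2$, we have $|\int h_0f\,du|\le C\|f\|_{C^1}$. The function $h_0$ is smooth, and $h_0$ and $h_0'$ are bounded. Taking for $f$ smooth cutoffs of $\overline{h_0}$, we conclude that $h_0\in L^2(u_0,\infty)$.

The map $u\mapsto\Theta(u,\zeta)-e^\zeta$ has finite variation with values in $H^\infty(\C_{-\kappa})$. So the limit $\Theta(\infty,\zeta)$ exists. It differs from $e^\zeta$ by a bounded function, hence is not identically zero. Choose a closed disc $D\subset\C_{-\kappa}$ centred at $\log\alpha$ such that $\Theta(\infty,\cdot)$ has no zeros on $\partial D$. For $u\ge u_1$, with $u_1$ large, we have $\gamma(u)\in D$ and $|\Theta(u,\cdot)|\ge c>0$ on $\partial D$. Also $\Theta(u,\cdot)$ has a fixed number $n$ of zeros $\zeta_1(u),\dots,\zeta_n(u)$ in $D$. Put $P(u,z)=\prod_l(z-e^{\zeta_l(u)})$. The power sums
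$$
\sum_le^{k\zeta_l(u)}=\frac1{2\pi i}\int_{\partial D}e^{k\zeta}\,\frac{\partial_\zeta\Theta(u,\zeta)}{\Theta(u,\zeta)}\,d\zeta
$$
have finite variation on $[u_1,\infty)$, and therefore so have the coefficients of $P$. The maximum principle for $P(u,e^\zeta)/\Theta(u,\zeta)$ on $D$ gives $|P(u,m(ie^u))|\le C|h_0(u)|$. Lemma \ref{int} with $\theta=\pi/2$ now yields \eqref{poly}.
\end{proof}

\begin{rem}
Step 1 applies to every $a\in\cK$. We do not know whether (c) is necessary for Bernstein kernels with $m(r)\to2$. We also make no claim that UMD is necessary for an individual space in Corollary \ref{umd}.
\end{rem}

Two examples show how the criterion is used.

\begin{example}
Let $\ph(\la)=\int_{(0,1]}\la^\alpha d\mu(\alpha)$, where $\mu\ne0$ is a finite positive measure. This gives the completely monotone kernel of the distributed-order equation $\int D_t^\alpha u\,d\mu(\alpha)=Au$, and includes the multi-term equations. Here $m(r)$ and $rm'(r)$ are the mean and the variance of the probability measure $r^\alpha d\mu(\alpha)/\ph(r)$. So $m$ is monotone, and \eqref{poly} holds with $n=1$. On every Banach space, local well-posedness of such an equation implies global well-posedness with an exponential bound.
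\end{example}

\begin{example}
Define a completely monotone kernel by \eqref{rep} with $\eta(e^u)=\frac12(1+p(u)\cos u)$, where $p$ is one of the three functions below. By dominated convergence, as $u\to\infty$,
$$
m(e^u)=\int_\R\frac{\eta(e^{u+x})\,dx}{4\cosh^2(x/2)}=\frac12+p(u)\Big(\frac{\pi\cos u}{2\sinh\pi}+o(1)\Big),
$$
and the derivative of $m(e^u)$ is $O(p(u))$.

(a) If $p=1$, then $m$ has no limit. So $(Q_1)$ and $(Q_2)$ have positive answers on all UMD spaces, and negative answers on some uniformly convex spaces.

(b) If $p(u)=(1+u^2)^{-c}$ with $c>0$, then $(m-\frac12)^n$ has finite variation on $[1,\infty)$ for $2nc>1$. So the answers are positive on all Banach spaces, although $m$ itself has infinite variation when $c\le1/2$.

(c) If $p(u)=1/\log(e+u^2)$, then $m(r)\to1/2$ and $\hat a$ is regularly varying, but \eqref{poly} fails. Indeed, for large $j$ the values of $m(e^u)$ on $2\pi j\le u\le2\pi(j+1)$ fill an interval of length at least $c/\log j$. Freeze the coefficients of \eqref{poly} at $u=2\pi j$. The resulting monic polynomial has modulus at least $c'(\log j)^{-n}$ somewhere on that interval. So the coefficients must vary by at least $c''(\log j)^{-n}$ on the $j$th period, and this is not summable. Both answers are therefore negative on some Banach spaces.
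\end{example}

\end{document}
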